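# Feedback Vertex Set in Mixed Graphs: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bonsma and Lokshtanov showed that a feedback vertex set of size at most $k$ in a mixed graph on $n$ vertices can be found, if one exists, in time $O(47.5^k\,k!\,n^4)$. We give a short proof, in which a single branching rule replaces their structural and counting arguments. The running time improves to $O(25^k\,k!\,n^4)$.

## 1 Introduction

A *feedback vertex set (FVS)* of a graph is a set of vertices that meets every cycle. Algorithms for finding a small FVS look quite different in undirected graphs and in digraphs. The reason is that an edge cannot be modeled by two opposite arcs, since these form a cycle on their own. *Mixed graphs*, which have edges as well as arcs, contain both problems as special cases.

Bonsma and Lokshtanov [1] proved that FVS in mixed graphs is *fixed parameter tractable*, that is, solvable in time $f(k)\,n^{O(1)}$, where $k$ bounds the size of the solution. Their algorithm takes time $O(47.5^k\,k!\,n^4)$. *We give a simpler proof of this theorem, with the bound $O(25^k\,k!\,n^4)$.* The algorithm is deterministic and returns a FVS if one of size at most $k$ exists. The only result used without proof is the Skew Separator algorithm of Chen et al. [3], which is also the subroutine used in [1].

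Both special cases have been studied extensively. Undirected FVS can be solved in time $3.46^k n^{O(1)}$ [5]. For digraphs, the $4^k k!\,n^{O(1)}$ algorithm of [3] was simplified and accelerated by Xiong and Xiao [9], and Lokshtanov, Ramanujan and Saurabh [6] recently reached $2^{O(k(1+\log^* k))}$ times linear time. For mixed graphs we know of no proof other than that of [1].

Our overall plan is taken from [1]: use iterative compression [7], contract the undirected paths that survive between vertices of the old solution, and reduce what remains to Skew Separator. The main change is in the second step. To find the paths, [1] builds an auxiliary backbone graph, bounds its branching vertices and surviving paths by a degree count, enumerates subsets in two stages, and estimates the resulting binomial sums. We replace all of this by a four-way branching on one path, analyzed by one inequality. The rule adapts the undirected branching of Chen, Fomin, Liu, Lu and Villanger [2]. It treats a path of degree two vertices as a unit, as Guo et al. [4] and Saito and Tamura [8] do when they enumerate undirected solutions.

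In the third step we keep the idea from [1] of sorting edges by reachability and shifting the sinks by one position. We express it as a single order on the ends of edges and arcs. This removes the reduction rules, the restriction to special numberings, and most of the case analysis.

Section 2 fixes terminology and Section 3 sketches the algorithm. Section 4 contains the reduction to Skew Separator, Section 5 the branching rule, and Section 6 the compression argument and the main theorem.

## 2 Preliminaries

A mixed graph $G=(V,E,A)$ has a set $E$ of edges and a set $A$ of arcs. Loops and parallel edges or arcs are allowed. Every edge or arc has two *ends*, each located at a vertex. The two ends of a loop count as different. The ends of an arc are its *tail* and its *head*.

A *walk* may traverse an edge from either end to the other, and an arc only from tail to head. It is *undirected* if it uses no arc. If a $(u,v)$-walk exists, possibly of length zero, then $u$ *reaches* $v$. A *path* is a walk without repeated vertices. A *cycle* is a closed walk of positive length that repeats no edge or arc, and no vertex apart from the first and last. So loops and pairs of parallel edges are cycles, but a walk along one edge and back is not.

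To *contract* a non-loop edge $e$ is to delete it and identify its two vertices, keeping all other edges and arcs. The result is $G/e$. For an undirected path $P$, the graph $G/P$ is obtained by contracting all edges of $P$.

To *thin* a graph is to keep at most two members of each class of parallel edges or arcs. This does not change which sets are FVSs. We assume that the input graph is thinned and has $n$ vertices. All mixed graphs below arise from it by deletions and contractions, so they have at most $n$ vertices and $O(n^2)$ edges and arcs.

## 3 Outline of the algorithm

Iterative compression reduces our task to the following problem.

$S$-DISJOINT FVS:
INSTANCE: A mixed graph $G=(V,E,A)$, a nonempty FVS $S$ of $G$, and an integer $k\ge 0$.
TASK: Find a *solution*, meaning a FVS $X\subseteq V\setminus S$ with $|X|\le k$, or answer 'NO' if there is none.

A *link* is a path or cycle of positive length that starts and finishes in $S$ and has no internal vertex in $S$. Since $S$ is a FVS, every cycle is a concatenation of links. A *port* is an end of an edge or arc that is located at a vertex of $S$. Every link leaves $S$ through its *first port* and returns through its *last port*, and these two ports are different.

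Call a solution *separating* if it meets every undirected link. When a separating solution exists, it suffices to guess an order of $S$, extend it to the ports, and cut all links that run backward. This is a Skew Separator problem (Section 4).

In general, a solution $X$ may miss some undirected links. We choose an undirected link $P$ whose interior consists of at most three blocks, each of which behaves like a single vertex for the undirected links still under consideration. If $X$ misses $P$, we contract $P$, and $S$ shrinks. Otherwise we guess a block that $X$ meets, and from then on ignore the undirected links through it. The blocks guessed in this way are disjoint, so at most $k$ such guesses are needed. When no undirected link is left to consider, $X$ is separating (Section 5).

## 4 An algorithm for the separating case: ordering the ports

Let $D$ be a digraph with distinct *terminals* $s_1,\dots,s_r,t_1,\dots,t_r$, such that no arc enters any $s_i$ and no arc leaves any $t_i$. A *skew separator* is a set of non-terminal vertices that meets every $(s_i,t_j)$-path with $i\ge j$.

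**Theorem 1 (Chen et al. [3])** *If $D$ has $N$ vertices, then in time $O(4^k(k+1)N^3)$ one can find a skew separator of size at most $k$, or conclude that none exists.*

**Construction** Let $G,S,k$ be an instance of $S$-Disjoint FVS. For $u\notin S$, let $\rho(u)\geq 1$ be the number of vertices that $u$ reaches in $G-S$. For $u\in S$, put $\rho(u)=1$. The *level* of a port $p$ is

$$
\lambda(p)=\begin{cases}
0 & \text{if $p$ is the head of an arc,}\\
\rho(u) & \text{if $p$ is an end of an edge whose other end is at $u$,}\\
\infty & \text{if $p$ is the tail of an arc.}
\end{cases}
$$

Given a linear order $\sigma$ of $S$, sort the ports by the position of their vertex in $\sigma$, and sort the ports at each vertex by increasing level. Break ties arbitrarily. A link is *$\sigma$-backward* if its last port precedes its first port.

**Proposition 2** *In an acyclic mixed graph, if $v$ reaches $u$, then every $(u,v)$-walk is undirected.*

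**Proof:** Suppose such a walk uses an arc $(x,y)$. Then $y$ reaches $x$, by way of $v$ and $u$. A $(y,x)$-path never enters $y$, so it does not use this arc. Together they form a cycle. □

**Lemma 3** *Let $X\subseteq V\setminus S$.*

*(a) If $X$ meets every $\sigma$-backward link for some $\sigma$, then $X$ is a FVS.*

*(b) If $X$ is a FVS that meets every undirected link, then $X$ meets every $\sigma$-backward link for some $\sigma$.*

**Proof:** (a) Suppose $G-X$ has a cycle $C$. None of the links that make up $C$ is backward, so none leads to an earlier vertex of $\sigma$. Hence $C$ contains exactly one vertex $z\in S$ and is itself a link. Its first port $p$ precedes its last port $q$, so $\lambda(p)\le\lambda(q)$. Since $p$ is not a head and $q$ is not a tail, we have $0<\lambda(p)\le\lambda(q)<\infty$. Thus both are ends of edges.

We claim that $C$ is undirected. This is clear if $C$ is a loop. Otherwise $C-z$ is a $(u,v)$-path in $G-S$, and $\rho(u)=\lambda(p)\le\lambda(q)=\rho(v)$. In $G-S$, the vertex $u$ reaches everything that $v$ reaches, so the two reach exactly the same vertices. In particular $v$ reaches $u$, and the claim follows from Proposition 2.

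So $C$ can be reversed. This gives a backward link from $q$ to $p$ that avoids $X$, a contradiction.

(b) Suppose two distinct vertices of $S$ reach each other in $G-X$. By Proposition 2 they are joined there by an undirected path. This path contains an undirected link, contrary to our assumption. Hence reachability in $G-X$ is a partial order on $S$. Let $\sigma$ be a linear extension, in which $z$ precedes every other vertex of $S$ that it reaches. A link that avoids $X$ is not a cycle, so it leads to a strictly later vertex of $\sigma$ and is not backward. □

**Theorem 4** *Let $l=|S|$. There is an algorithm that returns a solution or 'NO' in time $O(l!\,4^k(k+1)\,l^3n^3)$, and that returns a solution whenever a separating solution exists.*

**Proof:** Thin $G$, so that there are $m=O(ln)$ ports. This preserves the set of solutions, and separating solutions remain separating. Compute the levels in time $O(n^3)$.

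For each order $\sigma$ of $S$, let $p_1,\dots,p_m$ be the sorted ports. Build a digraph $D_\sigma$ on $V\setminus S$ and new terminals $s_1,\dots,s_{m+1},t_1,\dots,t_{m+1}$, as follows. Replace each edge of $G$ by two opposite arcs with the same two ends. Then move every tail at a port $p_i$ to $s_i$, move every head at a port $p_j$ to $t_{j+1}$, and delete $S$.

A link from $p_i$ to $p_j$ becomes an $(s_i,t_{j+1})$-path with the same internal vertices. Conversely, an $(s_i,t_{j+1})$-path comes from a walk in $G$ from $p_i$ to $p_j$ whose internal vertices are distinct and outside $S$. This walk is a link unless it runs along one edge and back, in which case $i=j$.

A skew separator has to meet the $(s_i,t_{j+1})$-paths exactly when $i>j$, and $t_1$ and $s_{m+1}$ are isolated. So the skew separators of $D_\sigma$ are precisely the subsets of $V\setminus S$ that meet every $\sigma$-backward link.

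Apply Theorem 1 to each of the $l!$ digraphs $D_\sigma$, which have $O(ln)$ vertices. By Lemma 3(a), any set found is a solution. By Lemma 3(b), a set is found if there is a separating solution. □

## 5 An algorithm for $S$-Disjoint FVS: branching on a link

We first record that contraction is safe.

**Proposition 5** *Let $P$ be an undirected path in $G$, and let $X\subseteq V\setminus V(P)$. Then $X$ is a FVS of $G$ if and only if it is a FVS of $G/P$.*

**Proof:** It suffices to show that contracting a non-loop edge $e=uv$ of a mixed graph $H$ does not change whether there is a cycle. A cycle of $H/e$ is, in $H$, either a cycle or a path between $u$ and $v$, which $e$ closes to a cycle. Conversely, a cycle of $H$ that contains at most one of $u,v$ survives in $H/e$. A cycle that contains both splits into two paths between them. One of these avoids $e$ and becomes a cycle of $H/e$. □

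For $U\subseteq V\setminus S$, a *$U$-link* is an undirected link with all its internal vertices in $U$.

**Lemma 6** *In linear time one can either conclude that there is no $U$-link, or find a $U$-link $P$ and a partition of its internal vertices into at most three blocks, such that every $U$-link that meets a block contains that block.*

**Proof:** If some edge has both ends in $S$, take it as $P$, with no blocks. Assume there is no such edge.

Since $S$ is a FVS, the edges with both ends in $U$ form a forest on $U$. Root its trees, and let $T_v$ be the subtree consisting of $v$ and its descendants. Call $v$ *heavy* if at least two edges join $T_v$ to $S$. The interior of a $U$-link lies in one tree, and its first and last edges make the root of that tree heavy. So if no vertex is heavy, there is no $U$-link.

Otherwise choose a heavy vertex $v$ with no heavy child, and two edges from $T_v$ to $S$. Together with the path of $T_v$ between them, they form a $U$-link $P$. It passes through $v$, because no child of $v$ is heavy. The blocks are $\{v\}$ and the at most two nonempty sets $V(P)\cap V(T_c)$, where $c$ is a child of $v$.

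The required property is trivial for $\{v\}$. For a child $c$, at most two edges join $T_c$ to the rest of $U\cup S$: the edge $cv$, and at most one edge to $S$. A $U$-link that meets $T_c$ must use both, along with the unique path of $T_c$ between them. So all such links, including $P$, meet $T_c$ in the same set.

Counting the edges to $S$ from the leaves upward finds $v$ and $P$ in linear time. □

In Algorithm 1, the set $U$ holds the vertices that may still lie on an undirected link missed by the solution. The integer $b$ bounds the number of solution vertices in $U$. Note that a block is removed only from $U$. It stays in the graph, and $k$ never changes.

**Algorithm 1** SEARCH$(G,S,U,b)$

INPUT: An instance $G,S,k$, a set $U\subseteq V\setminus S$, and an integer $b\ge0$.
OUTPUT: A solution or 'NO'.

1. **if** there is no $U$-link **then return** the answer of Theorem 4 for $G,S,k$.
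2. Find $P$ and its blocks using Lemma 6.
3. **if** $b\ge1$ **then** call SEARCH$(G,S,U\setminus B,b-1)$ for each block $B$.
4. **if** $P$ is not a cycle **then** contract $P$ into a vertex $w$, put $S'=(S\setminus V(P))\cup\{w\}$, and call SEARCH$(G/P,S',U\setminus V(P),b)$.
5. **return** a set returned by one of these calls, or 'NO' if there is none.

The call in Line 4 is valid, because $G/P-S'$ is a subgraph of $G-S$ and so $S'$ is a FVS of $G/P$. Moreover $|S'|=|S|-1$. Hence $b+|S|$ drops by one in every recursive call.

**Theorem 7** *Let $l=|S|$. The call SEARCH$(G,S,V\setminus S,k)$ solves $S$-Disjoint FVS in time $O(24^k(k+1)\,l!\,l^3n^3)$.*

**Proof:** By Theorem 4 and Proposition 5, every set returned is a solution. For the converse, say that a solution $X$ *fits* a call if

$$|X\cap U|\le b,\quad\text{and every undirected link that avoids $X$ is a $U$-link.}$$

Every solution fits the initial call. If $X$ fits a call that has no $U$-link, then $X$ is separating and Line 1 returns a solution. It remains to show that if $X$ fits a call that reaches Line 2, then it fits one of the recursive calls.

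*Suppose $X$ meets a block $B$.* Then $b\ge1$ and $|X\cap(U\setminus B)|\le b-1$. An undirected link that avoids $X$ is a $U$-link that does not contain $B$. By Lemma 6 it avoids $B$, so it is a $(U\setminus B)$-link. Thus $X$ fits the call for $B$ in Line 3.

*Suppose $X$ meets no block.* Then $X$ avoids $P$, so $P$ is not a cycle. By Proposition 5, $X$ is a solution for $G/P,S',k$. Let $Q$ be an undirected link of that instance that avoids $X$. It is not a cycle, so its edges form a path in $G$ with at most one vertex on $P$. This path either is a link of $G$, or can be extended along $P$ to one. The resulting link is undirected and avoids $X$, so it is a $U$-link. Hence the internal vertices of $Q$ lie in $U\setminus V(P)$, and $X$ fits the call in Line 4.

For the running time, give each leaf of the search tree the *weight* $|S|!$, where $S$ is the set at that leaf. We claim that the leaves below a call with parameters $b$ and $l=|S|$ have total weight at most $6^b\,l!$. This is clear if the call is a leaf. Otherwise, Line 3 makes at most three calls, and Line 4 makes a call only if $l\ge2$. By induction on $b+l$, the total weight is at most

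$$3\cdot 6^{b-1}\,l!+6^b\cdot\frac{l!}{2}=6^b\,l!.$$

By Theorem 4, a leaf takes time $O(4^k(k+1)l^3n^3)$ per unit of weight. As $b=k$ initially, the leaves together stay within the stated bound. There are at most $6^k\,l!$ leaves and the depth is at most $k+l$. So there are at most $(k+l)6^k\,l!$ other calls, each taking time $O(n^2)$. □

## 6 An algorithm for FVS: compressing a solution

The last step is the usual iterative compression of Reed, Smith and Vetta [7].

**Theorem 8** *Given a mixed graph $G$ on $n$ vertices and an integer $k\ge0$, one can find a FVS of size at most $k$, or conclude that none exists, in time*

$$O\big(24^k(k+1)^5\,k!\,n^4\big)\subseteq O\big(25^k\,k!\,n^4\big).$$

**Proof:** Insert the vertices of $G$ one at a time, maintaining a FVS of size at most $k$ for the current induced subgraph $H$. After an insertion, the old FVS and the new vertex form a FVS $W$ of $H$. If $|W|\le k$, keep it. Otherwise $|W|=k+1$, and we compress it as follows.

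For every nonempty $S\subseteq W$, apply Theorem 7 to the graph $H-(W\setminus S)$, its FVS $S$, and the bound $|S|-1$. Any solution, together with $W\setminus S$, is a FVS of $H$ of size at most $k$. Conversely, if $X$ is such a FVS of $H$, then $S=W\setminus X$ is nonempty and $X\setminus W$ is a solution for this choice of $S$. So if all calls answer 'NO', then $H$ has no FVS of size at most $k$, and neither does $G$.

Since $\binom{k+1}{l}\,l!\le(k+1)!$, one compression takes time of order

$$\sum_{l=1}^{k+1}\binom{k+1}{l}\,24^{l-1}\,l!\,l^4n^3=O\big(24^k(k+1)!\,(k+1)^4n^3\big).$$

There are at most $n$ compressions. □

*Remark:* A closer count lowers the base 24 to 12 for the same algorithm. Consider Theorem 7 with $l=k+1$, the only case needed. A leaf reached by $j\le k$ contractions is described by a word with $j$ contraction symbols and at most $k$ block symbols, of three kinds. No such word is a prefix of another, so the words remain distinct when padded at the end to exactly $k$ block symbols. These leaves therefore have total weight at most $3^ka_j$, where $a_j=\binom{k+j}{j}(k+1-j)!$. For $j<k$,

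$$\frac{a_{j+1}}{a_j}=\frac{k+1+j}{k+1+j(k-j)}\le1.$$

So all leaves together weigh at most $3^k(k+1)(k+1)!$, and the bound in Theorem 8 becomes $O(12^k(k+1)^6\,k!\,n^4)$.
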